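# Two-Pass Streaming Matching with a Deterministic First Pass: A Barrier Below 2/3

Claude

*Autonomous unpublished manuscript*

## Abstract

Konrad and Naidu [APPROX'21] proved that a two-pass semi-streaming algorithm for Maximum Bipartite Matching (MBM) cannot beat the approximation factor $2/3$ if its first pass only runs Greedy. We widen the class of algorithms and lower the constant to
$$\rho=\tfrac{19}{8}-\sqrt3\approx 0.643 .$$

Suppose that the edges may arrive in a different order in the second pass. We show that every $(\rho+\epsilon)$-approximation algorithm with an *arbitrary deterministic* first pass needs space $n^{1+\Omega(1/\log\log n)}$, even if its second pass is randomised.

If both passes see the same order, the same bound holds for every *stable* first pass. This class contains Greedy, greedy semi-matchings and $b$-matchings, deterministic linear sketches, and any number of these run side by side.

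The proof extends the random-walk blueprints of Assadi, Jiang and Xiang to two phases. A concentration argument hides the whole second phase from a deterministic first pass.

## 1 Introduction

A *semi-streaming algorithm* reads the edges of an $n$-vertex graph in a small number of passes and has $O(n\operatorname{polylog} n)$ bits of memory [FKMSZ05]. For MBM, the power of a single pass is now understood. The Greedy algorithm, which keeps an edge whenever both of its endpoints are still unmatched, gives a $\frac12$-approximation, and Assadi, Jiang and Xiang [AJX26a, AJX26b] proved that this is optimal.

Two passes allow more [KMM12]. A sequence of improvements [EHM16, KT17, K18] led to the factor $2-\sqrt2\approx0.586$, which is the best published bound and can also be achieved deterministically [BKSW23, ABR24]. These five algorithms all run Greedy in the first pass, and their analyses never use that the second pass sees the same order as the first.

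Konrad and Naidu [KN21] showed that algorithms with a Greedy first pass cannot beat $2/3$, and asked whether a different first pass can improve on $2-\sqrt2$. Their proof is tied to Greedy: it places a maximal matching at the start of the stream, after which the first pass ignores every edge. Without an assumption on the first pass, the best published limitation is $8/9$ [KN24, LNNS26]. See Table 1.

| Limit on the factor | First pass | Order in the second pass | Reference |
|---|---|---|---|
| $8/9$ | arbitrary | same | [KN24] |
| $2/3$ | Greedy | same | [KN21] |
| $19/8-\sqrt3<0.643$ | deterministic | may change | Theorem 1 |
| $19/8-\sqrt3<0.643$ | deterministic and stable | same | Theorem 2 |

*Table 1: Limitations of two-pass semi-streaming algorithms for MBM.*

**Our Results.** Throughout, $\rho=\frac{19}{8}-\sqrt3$. Our main result allows the first pass to perform any deterministic computation.

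**Theorem 1 (simplified).** *If the order of the edges may change between the passes, then every two-pass semi-streaming algorithm for MBM with a deterministic first pass has approximation factor at most $\rho$.*

Many first passes cannot profit from a repeated order. We call a deterministic first pass *stable* if its final memory names some input edges such that moving these to the front of the stream makes the order of all other edges irrelevant (Definition 15). Greedy is stable, and so is every rule that stores edges irrevocably and never accepts an edge that it would have rejected earlier. Our second result therefore strengthens the theorem of [KN21] in its own model, both in the class of algorithms and in the constant.

**Theorem 2 (simplified).** *Even if both passes see the same order, every two-pass semi-streaming algorithm for MBM with a stable first pass has approximation factor at most $\rho$.*

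The proof has two parts.

1. **Two-phase blueprints.** In the one-pass instances of [AJX26b], a random walk decides whether a vertex belongs to a small vertex cover of the edges that the algorithm can remember. These walks have ended when the pass ends, so a second pass faces no uncertainty. In our construction, the first phase only decides a *probability* of joining the cover, which is close to $0.018$, $\frac14$, $\frac34$ or $1$. A second walk then decides membership. The same cover vertices hide a near-perfect matching in both passes.

2. **Hiding the second phase.** The edges of the matching reveal the outcome of the second phase, and the first pass sees them too. We therefore include edges for *every* possible outcome. For the true outcome they form a large matching, while for false outcomes they crowd onto a tiny set of vertices. We cut the stream into segments that have the same distribution in both cases. Concentration of measure then lets us switch almost all relevant edges between the two cases without changing the memory of a deterministic first pass.

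**Discussion.** Within the classes above, no redesign of the first pass can gain more than $0.058$ over $2-\sqrt2$. An algorithm that reaches $2/3$ must either use randomness in its first pass, or have an unstable first pass and rely on the order being repeated. Our proof does not cover these two possibilities, and we do not show that $\rho$ is optimal.

**Further Related Work.** Blueprints, and the idea of matching delayed random walks at their maxima, are due to Assadi et al. [AJX26a, AJX26b]. The geometry behind them goes back to the Ruzsa–Szemerédi graphs of [FLNRRS02, GKK12]. Earlier two-pass lower bounds either depend on the density of such graphs [A22] or nest independent one-pass instances inside one another [KN24, LNNS26]. Our switching argument is in the spirit of the deterministic lower bounds for counting distinct elements [AMS99, CK16]. Feldman and Szarf [FS22] study algorithms whose first pass is not a maximal matching.

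**Outline.** Section 2 fixes the model and collects three tools. We prove Theorem 1 in Section 3 and Theorem 2 in Section 4. Section 5 lists open problems.

## 2 Preliminaries

We write $\mu(G)$ for the matching number of $G$ and $[k]=\{1,\dots,k\}$. For a word $x$, the prefix $x_{<r}$ consists of its first $r-1$ letters, and $xz$ denotes concatenation.

An algorithm with space $S$ has at most $2^S$ memory states. Its computations are unrestricted, and its output is determined by its final state. The second pass and the output may also use random bits, which are not charged to the space. An $\alpha$-approximation *succeeds* if it outputs a matching of $G$ of size at least $\alpha\mu(G)$.

**Random Walks.** A *walk* moves on $\{0,\dots,m\}$ in steps of $\pm1$ and is absorbed at $0$ and at $m$. Its *peak* is the highest level that it visits. With uniform random steps and starting level $p$, it is absorbed almost surely, and its peak is at least $h\in[m]$ with probability $\min\{1,p/h\}$. We often use the following observation:

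> $(\ast)$ If two walks are at levels with sum at least $m$ and take opposite steps from then on, they are not both absorbed at $0$.

Indeed, by the time one of them reaches $0$, the other has reached $m$.

**Lemma 3.** *Let $\mathcal A$ and $\mathcal B$ be finite sets whose elements have heights in $\{0,\dots,m\}$. Suppose that, for every $h\in\{0,\dots,m+1\}$,*
$$|\{a\in\mathcal A:\mathrm{height}(a)\ge h\}|+|\{b\in\mathcal B:\mathrm{height}(b)\ge m+1-h\}|\ge k.$$
*Then there are at least $k$ disjoint pairs in $\mathcal A\times\mathcal B$ whose heights sum to at least $m$.*

*Proof.* Take any vertex cover of the graph of such pairs. Let $h-1$ be the largest height of an element of $\mathcal A$ outside the cover, with $h=0$ if there is none. The cover contains both sets above, so it has size at least $k$. Now apply Kőnig's theorem. ∎

We verify the hypothesis of Lemma 3 using the Cauchy–Schwarz inequality, in the form
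$$\frac{p}{h}+\frac{p'}{m+1-h}\ \ge\ \frac{(\sqrt p+\sqrt{p'})^2}{m+1}\qquad (h\in[m]).\tag{1}$$

**Concentration and Information.** The next two lemmas are standard.

**Lemma 4.** *If $Y$ contains a $2^{-D}$ fraction of $\mathbb Z_b^k$, then the expected Hamming distance from a uniform point of $\mathbb Z_b^k$ to $Y$ is at most $\sqrt{kD}$.*

*Proof.* Let $x$ be this expectation. The distance changes by at most $1$ when one coordinate changes. By the bounded differences inequality [McD89], it is zero with probability at most $e^{-2x^2/k}$. Hence $2^{-D}\le e^{-2x^2/k}$. ∎

**Lemma 5.** *Let $c_1,\dots,c_k$ be independent and uniform in $\mathbb Z_b$, and let $\sigma$ be a function of them with at most $2^S$ values. Call $i$ known if, given $\sigma$, some value of $c_i$ has probability more than $2/b$. The expected number of known indices is at most $b^2S$.*

*Proof.* By independence, $\sum_i I(c_i;\sigma)\le H(\sigma)\le S$. If $i$ is known, the conditional law of $c_i$ has total variation distance more than $1/b$ from uniform. By Pinsker's inequality, its divergence from uniform is then at least $1/b^2$. Since $I(c_i;\sigma)$ is the expectation of this divergence, the claim follows. ∎

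## 3 Lower Bound

We first recall the ingredients that we take from the one-pass lower bound, and then give our construction.

### 3.1 Assadi et al.'s Lower Bound for One-pass Algorithms

Assadi et al. [AJX26a] describe a hard instance by a constant-size bipartite graph whose vertices are words. A secret, revealed one letter at a time, assigns a word to every vertex of the actual input. Edges that belong to a wrong guess of the next letter join vertices whose words agree from that letter on. Such edges must be covered by a small set of vertices. The following is their *ban constraint*, phrased in terms of this cover.

**Definition 6.** Let $K_A,K_B\subseteq\mathbb Z_C^P$. A pair of words $(x,y)$ is *safe at time* $r\in[P]$ if, for every $z\in\mathbb Z_C^{P-r+1}$, we have $x_{<r}z\in K_A$ or $y_{<r}z\in K_B$.

Letters are assigned by colourings along nearly orthogonal directions. We use the following version of the constructions in [FLNRRS02, GKK12, AJX26a], and prove it for completeness.

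**Lemma 7.** *Fix $C\ge2$ and $\eta\in(0,1)$. For every large $w$, there are an abelian group $W$ of size $2^{\Theta(w\log w)}$ and a set of $2^{\Omega(w)}$ directions $u\in W$. Each direction has a colouring $\chi_u:W\to\mathbb Z_C$ and a set of $u$-white points, such that:*

1. *the colour classes of $\chi_u$ have equal size, and at most $\eta|W|$ points are $u$-white;*
2. *$\chi_u(v+\Delta u)=\chi_u(v)+\Delta$ for all $v\in W$ and $\Delta\in[C]$;*
3. *if $u'\ne u$, $\Delta\in[C]$ and $v+\Delta u'$ is not $u$-white, then $\chi_u(v+\Delta u')=\chi_u(v)$;*
4. *for $\Delta\in[C]$, the element $\Delta u$ determines $u$.*

*Proof.* Let $D=\lceil4C/\eta\rceil$ and $W=\mathbb Z_{Cw}^{Dw}$. Split the coordinates into $w$ groups of size $D$. Sample $\lfloor e^{w/D^2}\rfloor$ independent $0/1$ vectors, each with a single $1$ at a uniform position in every group.

By Hoeffding's inequality, two such vectors share more than $2w/D$ ones with probability at most $e^{-2w/D^2}$. A union bound shows that we can fix the vectors so that no two of them do. These are the directions.

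Write $\langle u,v\rangle\bmod Cw=cw+r$ with $0\le c<C$ and $0\le r<w$. Set $\chi_u(v)=c$, and call $v$ $u$-white if $r<\eta w/2$.

Property 1 holds since $\langle u,v\rangle$ is uniform for uniform $v$. Property 2 holds since $\langle u,u\rangle=w$. Adding $\Delta u'$ increases $\langle u,\cdot\rangle$ by at most $2Cw/D\le\eta w/2$. If this changes the colour, the new point is $u$-white, which gives Property 3. Finally, $\Delta u$ has the same support as $u$, which gives Property 4. ∎

### 3.2 Our Lower Bound Construction

#### 3.2.1 Two-Phase Blueprints

We need a matching whose edges are safe twice, once for each pass.

**Definition 8.** A *two-phase blueprint* consists of an alphabet $\mathbb Z_C$, an even length $P$, sets $K_A,K_B\subseteq\mathbb Z_C^P$, and a matching $\mathcal M$ between two copies of $\mathbb Z_C^P$. Every $e\in\mathcal M$ has two times $s(e)\le P/2<t(e)$ and is safe at both.

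**Lemma 9.** *For every $\delta>0$, there is a two-phase blueprint with*
$$|\mathcal M|\ge(1-\delta)C^P\qquad\text{and}\qquad|K_A|+|K_B|\le(\rho+\delta)C^P.$$

*Proof.* Let $\kappa=(2-\sqrt3)^2$, so that $\rho=\frac58+\frac\kappa4$. Let $m$ be a large multiple of $12$. All constants hidden in $O(1/m)$ are absolute.

**Runs.** A *run* is a sequence of $R$ steps $\pm1$. We read runs in two ways.

In the *first phase*, a run drives up to three consecutive walks, called *stages*. They start at levels
$$3m/4,\qquad m/3,\qquad\lceil\kappa m\rceil.$$
A stage *succeeds* if it is absorbed at $m$ and *fails* if it is absorbed at $0$. The process stops at the first failure, or after the third stage. The *rank* of the run is the number of the stage that fails, or $4$ if none does. Each rank has a *floor*:

| Rank | 1 | 2 | 3 | 4 |
|---|---|---|---|---|
| Floor | $\lceil\kappa m/4\rceil$ | $m/4$ | $3m/4$ | $m$ |
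| Probability, up to $O(1/m)$ | $1/4$ | $1/2$ | $(1-\kappa)/4$ | $\kappa/4$ |

Observe that
$$\text{two ranks with sum at least }5\text{ have floors with sum at least }m.\tag{2}$$

In the *second phase*, a run drives a single walk that starts at a given floor.

A run is *finished* if its process stops within the $R$ steps. We choose $R$ so that, in both phases and for every floor, a uniform run is finished with probability at least $1-1/m$. The *height* of a finished run is the peak of its last walk. Its *peak time* is the number of steps of the run that have been made when this walk is first at its peak.

**Words.** Let $C\ge mR$ be even. A *half-word* is a word $(d,a_1,\dots,a_{C+R})$ over $\mathbb Z_C$. We read $d$ as a *delay* in $[C]$, and each $a_i$ as a sign according to its parity. On side $A$, the run of the half-word consists of the signs of $a_d,\dots,a_{d+R-1}$. On side $B$, it consists of the opposite signs. Every combination of a delay and a run arises from the same number of half-words.

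A word consists of two half-words, so $P=2(C+R+1)$. Its first run is read in the first phase and determines a floor. Its second run is read in the second phase, starting from this floor.

On each side, a word belongs to the cover ($K_A$ or $K_B$) unless its first run is finished and its second run is absorbed at $0$. A walk that starts at level $p$ is absorbed at $m$ with probability $p/m$. Each of the two covers therefore has density
$$\frac14\cdot\frac\kappa4+\frac12\cdot\frac14+\frac{1-\kappa}4\cdot\frac34+\frac\kappa4+O(1/m)=\frac\rho2+O(1/m).$$

**Matching the first runs.** The *class* of a finished first-phase run is the number of its last stage. Let $F_i(h)$ be the probability of having class $i$ and height at least $h$ when the number of steps is unlimited. For $h\in[m]$,
$$4F_1(h)=\min\Big\{1,\frac{3m}h-3\Big\},\qquad 4F_2(h)=\min\Big\{2,\frac mh-1\Big\},\qquad 4F_3(h)=\min\Big\{1,\frac{\lceil\kappa m\rceil}h\Big\}.$$
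For example, a run has class $1$ and height at least $h\ge 3m/4$ if its first stage reaches $h$ and then fails. This has probability $\frac{3m}{4h}(1-\frac hm)$.

Since $\sqrt3+\sqrt\kappa=2$, Inequality (1) gives
$$4F_1(h)+4F_3(m+1-h)\ge1-\frac4{m+1},\qquad 4F_2(h)+4F_2(m+1-h)\ge2-\frac4{m+1}.$$
Both bounds also hold for $h\in\{0,m+1\}$, since the three classes have probabilities $\frac14,\frac12,\frac14$.

Apply Lemma 3 to class $i$ on side $A$ and class $4-i$ on side $B$, for $i=1,2,3$. Restricting to finished runs loses $O(1/m)$. We obtain a matching of a $1-O(1/m)$ fraction of all runs, in which matched runs have classes with sum $4$ and heights with sum at least $m$.

**Matching the second runs.** Two matched first runs either both have floor $m/4$, or one has floor $\lceil\kappa m/4\rceil$ and the other has floor at least $3m/4$. In both cases, the floors $p,p'$ satisfy $\sqrt p+\sqrt{p'}\ge\sqrt m$. By (1),
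$$\min\Big\{1,\frac ph\Big\}+\min\Big\{1,\frac{p'}{m+1-h}\Big\}\ge\frac m{m+1}\qquad(h\in[m]).$$
Lemma 3 thus matches a $1-O(1/m)$ fraction of the second-phase runs from $p$ with runs from $p'$, again with heights summing to at least $m$.

**Aligning the peaks.** In either phase, consider two matched runs with peak times $\tau$ and $\tau'$. Take all delays $d,d'\in[C]$ with $d+\tau=d'+\tau'$. Match the half-words that have the first run and delay $d$ bijectively to those that have the second run and delay $d'$. The *time* of such a pair is the position of the letter $a_{d+\tau}$. On both sides, the letters before this position bring the walk exactly to its peak. This step loses at most an $R/C\le1/m$ fraction of the half-words.

We now match two words if their first halves are matched and their second halves are matched with respect to the resulting floors. This defines a matching $\mathcal M$ of size $(1-O(1/m))C^P$. The times of the two halves, as positions in the whole word, are $s(e)$ and $t(e)$.

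**Safety.** Let $e=(x,y)\in\mathcal M$.

Append a common suffix to $x_{<t(e)}$ and $y_{<t(e)}$. The two second-phase walks are at levels with sum at least $m$ and then take opposite steps. By $(\ast)$, one of the two words is in the cover.

Now append a common suffix to $x_{<s(e)}$ and $y_{<s(e)}$. If one of the resulting first runs is unfinished, its word is in the cover. Otherwise, at time $s(e)$ the two runs are in stages $i$ and $4-i$, at levels with sum at least $m$. By $(\ast)$, one of these stages succeeds, so the two ranks have sum at least $5$. By (2), the floors have sum at least $m$. The two words have the same second half, so their second-phase walks take opposite steps from the start. Applying $(\ast)$ once more shows that one of the words is in the cover.

Taking $m$ large enough completes the proof. ∎

#### 3.2.2 From Blueprints to Links

Fix $\epsilon\in(0,1)$, and choose $\delta\in(0,\min\{\epsilon,\frac14\})$ such that
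$$\frac{\rho+4\delta}{1-2\delta}<\rho+\epsilon.\tag{3}$$
Fix a blueprint from Lemma 9 and an odd integer $b\ge3/\delta^2$. Apply Lemma 7 with $\eta=\delta/P$. From now on, $\delta,C,P,b$ are constants and $w\to\infty$.

Let $V=W^P$ and $N=|V|$. Let $T=2^{\Omega(w)}$ be an integer such that there are at least $T^{3^P}$ directions. Then $T=N^{\Omega(1/\log\log N)}$.

**Secrets.** A *secret* is a sequence
$$\lambda\in[T_1]\times\dots\times[T_P],\qquad\text{where }T_i=T^{3^{P-i}}.$$
The ranges decrease so quickly that
$$\prod_{i>s}T_i=\sqrt{T_s/T}\qquad\text{for every }s\in[P].\tag{4}$$

For each $i$, assign distinct directions $u(\lambda_{\le i})$ to the possible prefixes of length $i$. Under the secret $\lambda$, a point $v\in V$ has the word
$$\chi_\lambda(v)=\big(\chi_{u(\lambda_{\le 1})}(v_1),\dots,\chi_{u(\lambda_{\le P})}(v_P)\big).$$
Every word is taken by exactly $N/C^P$ points.

**Links.** For $e=(x,y)\in\mathcal M$, let $\Delta_i\in[C]$ be congruent to $y_i-x_i$ modulo $C$. Define
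$$E(\lambda,e)=\big\{(v,v'):\ \chi_\lambda(v)=x\ \text{ and }\ v'_i=v_i+\Delta_i\,u(\lambda_{\le i})\text{ for all }i\big\}.$$
We call these pairs *links*, and regard them as edges between a left and a right copy of $V$.

By Property 2, $E(\lambda,e)$ is a perfect matching between the points with word $x$ and those with word $y$. Hence $E(\lambda)=\bigcup_eE(\lambda,e)$ is a matching of size at least $(1-\delta)N$. By Property 4, the last coordinate of $v'-v$ determines $\lambda$, and then $\chi_\lambda(v)$ determines $e$. The sets $E(\lambda,e)$ are therefore pairwise disjoint.

For a secret $\lambda^*$, let $U(\lambda^*)$ consist of

- the left points $v$ with $\chi_{\lambda^*}(v)\in K_A$;
- the right points $v'$ with $\chi_{\lambda^*}(v')\in K_B$;
- the right points $v'$ for which some $v'_i$ is $u(\lambda^*_{\le i})$-white.

Then $|U(\lambda^*)|\le(\rho+2\delta)N$.

**Lemma 10.** *If $\lambda$ first differs from $\lambda^*$ at position $r\in\{s(e),t(e)\}$, then $U(\lambda^*)$ covers $E(\lambda,e)$.*

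*Proof.* Let $e=(x,y)$ and $(v,v')\in E(\lambda,e)$. We may assume that no coordinate of $v'$ is white. For $i<r$, the two secrets use the same direction. Thus $\chi_{\lambda^*}(v)$ begins with $x_{<r}$ and $\chi_{\lambda^*}(v')$ begins with $y_{<r}$. For $i\ge r$, the secrets use different directions, so these two words agree at position $i$ by Property 3. The claim follows because $e$ is safe at time $r$. ∎

#### 3.2.3 Lower Bound Proof

Fix an algorithm with a deterministic first pass and space $S\le N\sqrt T$. We construct a hard input distribution for it.

Both sides of the input graph are copies of $V\times\mathbb Z_b$, so $n=2bN$. A link $f=(v,v')$, a *shift* $\ell\in\mathbb Z_b$ and a *symbol* $\alpha\in\mathbb Z_b$ define the edge
$$\big((v,\alpha),\ (v',\alpha+\ell)\big).\tag{5}$$
We use at most one symbol for each pair $(f,\ell)$, so the graph is simple.

**Fixing the First Pass.** For $s=1,\dots,P/2$ in turn, we define a part of the stream and then choose the letter $\lambda^*_s$ of the true secret.

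Suppose that $\lambda^*_{<s}$ has been chosen. Part $s$ consists of the *segments*
$$g=(s,t,\nu,\ell),\qquad P/2<t\le P,\quad\nu\in[T_{s+1}]\times\dots\times[T_P],\quad\ell\in\mathbb Z_b,$$
in a fixed order. By (4), their number is
$$Q_s\le Pb\sqrt{T_s/T}.\tag{6}$$
For $j\in[T_s]$, let
$$F_{g,j}=\bigcup\big\{E(\lambda^*_{<s}\,j\,\nu,\ e):\ e\in\mathcal M,\ s(e)=s,\ t(e)=t\big\}.$$
Each $F_{g,j}$ is a matching of at most $N$ links. A *filling* of $g$ assigns a symbol to every link in $\bigcup_jF_{g,j}$. It specifies the edges of the segment by (5), using the shift $\ell$, and these edges are listed in a fixed order of the links.

We go through the segments one by one. When we reach $g$, the memory state of the first pass has already been fixed. Choose a state to which at least a $2^{-S}$ fraction of the fillings of $g$ lead, and let $\mathcal X_g$ be the set of these fillings. Continue from that state.

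Let $2^{-D_{g,j}}$ be the fraction of assignments in $\mathbb Z_b^{F_{g,j}}$ that extend to a filling in $\mathcal X_g$. Since $\mathcal X_g$ is contained in the product of its projections,
$$\sum_{j\in[T_s]}D_{g,j}\le S.$$
At the end of part $s$, we can therefore choose $\lambda^*_s$ such that
$$\sum_{g\text{ in part }s}D_{g,\lambda^*_s}\le\frac{Q_sS}{T_s}.\tag{7}$$

This fixes the first half of $\lambda^*$. It also ensures that **every choice of fillings from the sets $\mathcal X_g$ leaves the first pass in the same final state.**

For $g=(s,t,\nu,\ell)$, write $F_g=F_{g,\lambda^*_s}$ and $\lambda(g)=\lambda^*_{\le s}\nu$. A *target* for $g$ is an assignment of symbols to the links in $F_g$. For each target, fix a filling in $\mathcal X_g$ that disagrees with it on as few links of $F_g$ as possible. The edges of this filling at which they disagree are *defects*. The edges specified by the target itself are *target edges*.

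> **Hard input distribution.**
>
> 1. Choose the letters $\lambda^*_i$ for $i>P/2$, a symbol $c_f$ for every link $f$, and a symbol $z_v$ for every left point $v$. All choices are uniform and independent.
> 2. Call a segment $g=(s,t,\nu,\ell)$ *live* if $\lambda(g)_{<t}=\lambda^*_{<t}$.
> 3. If $g$ is live, its target gives each $f\in F_g$ the symbol $c_f+\ell$. Otherwise, its target gives each $f=(v,v')\in F_g$ the symbol $z_v$.
> 4. The graph $G$ consists of the edges of the fillings fixed for these targets.
> 5. The first pass sees the segments in the order used above.
> 6. The second pass sees *rounds* $t=P/2+1,\dots,P$, followed by all segments that are not live. Round $t$ consists of the live segments whose second entry is $t$. Within each of these groups, the segments keep their original order.

Let $X_{\mathrm{def}}$ be the number of defects in $G$.

**Lemma 11.** $\mathbb E[X_{\mathrm{def}}]=o(N)$.

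*Proof.* Given $\lambda^*$, the target of every segment is uniform. For a live segment, this holds because the $c_f$ are independent. For any other segment, it holds because the links in $F_g$ have distinct left points.

By Lemma 4, the Cauchy–Schwarz inequality, (7) and (6), the expected number of defects in part $s$ is at most
$$\sum_{g\text{ in part }s}\sqrt{N D_{g,\lambda^*_s}}\ \le\ Q_s\sqrt{\frac{NS}{T_s}}\ \le\ Pb\sqrt{\frac{NS}T}\ \le\ PbN\,T^{-1/4}.$$
There are $P/2$ parts. ∎

**Lemma 12.** $\mu(G)\ge(1-\delta)bN-X_{\mathrm{def}}$.

*Proof.* Let $f=(v,v')\in E(\lambda^*,e)$. For each $\ell\in\mathbb Z_b$, the segment $g=(s(e),t(e),\lambda^*_{>s(e)},\ell)$ is live and has $f\in F_g$. The corresponding target edges are
$$\big((v,c_f+\ell),\ (v',c_f+2\ell)\big),\qquad\ell\in\mathbb Z_b.$$
They form a matching because $b$ is odd. Taking all $f\in E(\lambda^*)$ gives a matching of at least $(1-\delta)bN$ target edges. Each one that is missing from $G$ accounts for a different defect. ∎

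Call a target edge *hidden* if it belongs to a live segment $g=(s,t,\nu,\ell)$ with $\lambda(g)_t=\lambda^*_t$.

**Lemma 13.** *There is a set of at most $(\rho+3\delta)bN$ vertices that covers every edge of $G$ other than the defects and the hidden edges.*

*Proof.* Take $U(\lambda^*)\times\mathbb Z_b$ together with the $N\le\delta bN$ left vertices $(v,z_v)$. Consider an edge of a segment $g=(s,t,\nu,\ell)$ that is neither a defect nor hidden. Let its link lie in $F_{g,j}$. There are three cases.

- If $j\ne\lambda^*_s$, the secret of the link first differs from $\lambda^*$ at position $s$. Lemma 10 applies.
- If $j=\lambda^*_s$ and $g$ is not live, the left endpoint of the edge has the form $(v,z_v)$.
- If $j=\lambda^*_s$ and $g$ is live, then $\lambda(g)$ first differs from $\lambda^*$ at position $t$, since the edge is not hidden. Lemma 10 applies again. ∎

**Analysing the Second Pass.** Fix the random bits of the algorithm. We may assume that it outputs at most $bN$ pairs of vertices, since otherwise it fails. Let $X_{\mathrm{hid}}$ be the number of these pairs that are hidden edges.

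**Lemma 14.** $\mathbb E[X_{\mathrm{hid}}]\le2N+o(N)$.

*Proof.* Fix a round $t$. Condition on $\lambda^*_{<t}$ and on the symbols $c_f$ of all links $f\in E(\lambda,e)$ with $t(e)<t$. This determines the earlier rounds. It also determines the live segments of round $t$, and the union $F$ of their sets $F_g$.

The second pass starts from a fixed state. Its state $\sigma$ after round $t$ is therefore a function of $(c_f)_{f\in F}$, and these symbols are independent and uniform.

The remainder of the stream is determined by $\lambda^*_{\ge t}$, the symbols $z_v$, and the symbols $c_f$ of links with $t(e)>t$. Denote this collection by $\mathcal R$. It is independent of $(c_f)_{f\in F}$, and the output is a function of $\sigma$ and $\mathcal R$. We treat known and unknown links, in the sense of Lemma 5, separately.

The expected number of known links in $F$ is at most $b^2S$. A link carries hidden edges only if letter $t$ of its secret equals $\lambda^*_t$. This letter of $\lambda^*$ is uniform and independent of $\sigma$, so the probability of equality is $1/T_t\le1/T$. Each link carries at most $b$ target edges. Known links thus contribute at most $b^3S/T=o(N)$ hidden edges in expectation.

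Now consider an output pair $((v,i),(v',i'))$ for which $f=(v,v')\in F$ is not known. It can be a hidden edge only if $c_f=2i-i'$. Given $\sigma$ and $\mathcal R$, this has probability at most $2/b$.

Different rounds use disjoint sets $F$, and there are at most $bN$ output pairs in total. Summing over the rounds gives
$$\mathbb E[X_{\mathrm{hid}}]\le\frac2b\cdot bN+o(N).\qquad∎$$

We can now prove the full version of our main result.

**Theorem 1.** *Let $\epsilon>0$. Consider a two-pass streaming algorithm for MBM whose first pass is deterministic. Suppose that, for every bipartite $n$-vertex graph and every choice of edge orders for the two passes, it outputs a $(\frac{19}8-\sqrt3+\epsilon)$-approximation with probability at least $\epsilon$. Then it uses space $n^{1+\Omega(1/\log\log n)}$, where the implied constant depends only on $\epsilon$.*

*Proof.* Suppose that $S\le N\sqrt T$, and fix the random bits of the algorithm arbitrarily. The input distribution depends only on the first pass, so it does not depend on these bits.

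By Lemmas 11 and 14, $\mathbb E[X_{\mathrm{def}}+X_{\mathrm{hid}}]\le3N$ for large $w$. By Markov's inequality,
$$X_{\mathrm{def}}+X_{\mathrm{hid}}\le\delta bN$$
holds with probability at least $1-\frac3{\delta b}\ge1-\delta$.

On this event, Lemma 12 gives $\mu(G)\ge(1-2\delta)bN$. If the output is a matching of $G$, then Lemma 13 bounds its size by
$$(\rho+3\delta)bN+X_{\mathrm{def}}+X_{\mathrm{hid}}\le(\rho+4\delta)bN.$$
By (3), the algorithm fails.

Averaging over its random bits, we find an input on which it succeeds with probability at most $\delta<\epsilon$, a contradiction. Hence
$$S>N\sqrt T=n^{1+\Omega(1/\log\log n)}.$$

Increasing $w$ by one multiplies $2bN$ by $w^{O(1)}=\operatorname{polylog}n$. Adding isolated vertices therefore extends the bound to all large $n$. ∎

## 4 Passes in the Same Order

We now return to the model of [KN21], in which the stream is repeated unchanged.

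**Definition 15.** A deterministic first pass is *stable* if every memory state $\sigma$ can be assigned a list $H(\sigma)$ of distinct edges with the following property. Whenever some ordering of a graph $G$ ends in state $\sigma$, the edges of $H(\sigma)$ belong to $G$, and every ordering of $G$ that begins with $H(\sigma)$ also ends in state $\sigma$.

The main examples are *monotone filters*. Such a first pass keeps a list $H$ of edges. It decides whether to append an arriving edge by looking only at that edge and at $H$, and an edge that is rejected for $H$ is also rejected for every extension of $H$.

A monotone filter is stable, with $H(\sigma)$ equal to its final list. Indeed, replaying this list reproduces all acceptances. Every other edge of $G$ was rejected for a prefix of the list, and so it is rejected again.

Monotone filters include Greedy, the semi-matching algorithm $\text{Greedy}_d$ used in [KN21], and greedy $b$-matchings. More generally, they include the greedy construction of a maximal member of any family of graphs that is closed under taking subgraphs. Several monotone filters run side by side again form one: store the edges accepted by at least one of them, in order of arrival. Stability is also preserved if we add a deterministic summary that does not depend on the order, such as the degree sequence or a linear sketch.

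**Theorem 2.** *Let $\epsilon>0$. Consider a two-pass streaming algorithm for MBM whose first pass is stable. Suppose that it outputs a $(\frac{19}8-\sqrt3+\epsilon)$-approximation with probability at least $\epsilon$ whenever both passes see the same order. Then it uses space $n^{1+\Omega(1/\log\log n)}$.*

*Proof.* Let $\mathcal A$ be such an algorithm with space $S$. We build an algorithm for two arbitrary orders $\pi_1$ and $\pi_2$.

Run the first pass of $\mathcal A$ on $\pi_1$, and keep a copy of the final state $\sigma$. Start the second pass of $\mathcal A$ from $\sigma$. Feed it first the list $H(\sigma)$, and then the edges of $\pi_2$ that are not in $H(\sigma)$. Denote this combined ordering of $G$ by $\pi$.

By stability, the first pass of $\mathcal A$ would also have ended in $\sigma$ on $\pi$. We have thus simulated $\mathcal A$ with the order $\pi$ in both passes, and its guarantee applies. The simulation has a deterministic first pass and uses space $2S+O(\log n)$. The claim follows from Theorem 1. ∎

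## 5 Conclusion

We showed that the $2/3$ barrier for a Greedy first pass extends, with the smaller constant $\frac{19}8-\sqrt3$, to every stable first pass. If the order may change between the passes, it extends to every deterministic first pass. In both settings, the optimal factor lies between $2-\sqrt2\approx0.586$ and $\frac{19}8-\sqrt3\approx0.643$.

Three questions remain open.

1. What is the exact factor in these two settings? Any two-phase blueprint with a near-perfect matching and a smaller cover would improve our bound without changes to the rest of the proof.
2. Can an unstable first pass exploit a repeated order to reach $2/3$? Our blueprint chooses the two times of an edge separately, and this is where we need the reordering.
3. Does the bound hold for randomised first passes? Our argument relies on fixing the memory state after every segment.
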